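# Hyperbolic Askey–Wilson laws and the range of quadratic harnesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the parameters with $\sigma\tau<1$ and $\gamma\ge-1$ for which a quadratic harness on $(0,\infty)$ exists, apart from one explicit family with $\sigma\tau>1/4$ and $\gamma<0$. No higher moments are assumed. For $\gamma\le1-2\sqrt{\sigma\tau}$ the process is unique. For larger $\gamma$ we construct it from the hyperbolic Askey–Wilson integral, and uniqueness can fail.

## 1. Introduction

Quadratic harnesses are processes with linear regressions and quadratic conditional variances under two-sided conditioning. Bryc, Matysiak and Wesołowski [7] described them by five parameters $\eta,\theta,\sigma,\tau,\gamma$. The main existence result is due to Bryc and Wesołowski [10, Theorem 1.1]. On $(0,\infty)$ it gives sufficient conditions within the range $-1<\gamma<1-2\sqrt{\sigma\tau}$, and uniqueness among processes with infinite supports and all moments. Further constructions treat $\sigma=\tau=0$ [8], $\gamma=-\sigma\tau$ [9], and parts of the boundaries $\gamma=1\pm2\sqrt{\sigma\tau}$ [4, 6, 12]. We know of no earlier construction strictly between these boundaries (see [19]). Uniqueness was conjectured in general in [11, Conjecture 1.6], and integrability was conjectured in [5, Conjecture 3.1].

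Here we replace the sufficient conditions of [10] by a criterion, remove the assumptions from the uniqueness statement, and extend existence up to $\gamma=1+2\sqrt{\sigma\tau}$.

Section 2 constructs processes with densities, which supply all the algebraic identities we need. Section 3 deals with moments, and Section 4 proves Theorem 1.1. Sections 5 and 6 prove Theorem 1.2. Examples and the remaining cases are in Section 7.

### 1.1. Quadratic harnesses

Let $(X_t)_{t>0}$ be square-integrable, and let $\mathcal F_{s,u}$ be generated by the $X_r$ with $r\notin(s,u)$. Put
$$\Delta=\frac{X_u-X_s}{u-s},\qquad \tilde\Delta=\frac{uX_s-sX_u}{u-s},$$
$$K(\Delta,\tilde\Delta)=1+\theta\Delta+\eta\tilde\Delta+\tau\Delta^2+\sigma\tilde\Delta^2-(1-\gamma)\Delta\tilde\Delta .$$
The process is a *quadratic harness* if
$$\mathbb EX_t=0,\qquad \mathbb EX_sX_t=\min\{s,t\},\tag{1.1}$$
and for $s<t<u$,
$$\mathbb E(X_t|\mathcal F_{s,u})=\tilde\Delta+t\Delta,\qquad \operatorname{Var}(X_t|\mathcal F_{s,u})=\frac{(u-t)(t-s)}{u(1+\sigma s)+\tau-\gamma s}K(\Delta,\tilde\Delta).\tag{1.2}$$
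By [7], (1.2) extends to $s=0$ with $X_0=0$, and to $u=\infty$ with $\Delta=0$, $\tilde\Delta=X_s$. The maps $X_t\mapsto-X_t$, $X_t\mapsto X_{a^2t}/a$ and $X_t\mapsto tX_{1/t}$ preserve the class. The last one swaps $(\eta,\sigma)$ with $(\theta,\tau)$.

Write $\varsigma=\sqrt{\sigma\tau}$. Throughout,
$$\sigma,\tau\ge0,\qquad \sigma\tau<1,\qquad -1\le\gamma\le1+2\varsigma .$$
The signs of $\sigma,\tau$ and the upper bound on $\gamma$ are forced by [7, Theorem 2.2].

### 1.2. Main results

Define $c_0=0$, $d_0=1$ and
$$c_{n+1}=d_n+\gamma c_n,\qquad d_{n+1}=d_n-\sigma\tau c_n,$$
$$e_n=c_n(\eta d_n+\sigma\theta c_n),\qquad \kappa_n=d_{2n}^2+\theta d_{2n}e_n+\tau e_n^2 .$$

**Theorem 1.1.** *Let $\gamma\le1-2\varsigma$. A quadratic harness exists if and only if $\kappa_1\cdots\kappa_n\ge0$ for all $n$. It is then unique in law, Markov, and has all moments. If $\gamma<1-2\varsigma$, each $X_t$ is bounded.*

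Call $n\ge1$ an *obstruction* if

- $\kappa_1,\dots,\kappa_{n-1}>0>\kappa_n$;
- $d_1,\dots,d_{2n}>0$;
- $d_{2n+1}>0$ or $\kappa_{n+1}<0$.

**Theorem 1.2.** *Let $1-2\varsigma<\gamma\le1+2\varsigma$.*

(i) *If there is no obstruction, a quadratic harness exists.*

(ii) *If $n$ is an obstruction, and $\gamma\ge0$ or $d_{2n+1}>0$, then none exists.*

(iii) *If $\gamma<1+2\varsigma$, then for all $(\eta,\theta)$ in a nonempty open set there is a continuum of quadratic harnesses with different laws.*

**Theorem 1.3.** *If $d_1,\dots,d_m>0$, then every quadratic harness has finite moments of order $m+1$.*

**Remark 1.1.** In the range of Theorem 1.1 all $d_n$ are positive. Hence, whenever $\sigma\tau\le1/4$ or $\gamma\ge0$, *a quadratic harness exists if and only if there is no obstruction.*

**Remark 1.2.** Theorem 1.1 proves the uniqueness conjecture in its range, and Theorem 1.2(iii) disproves it in general. On $(0,\infty)$, Theorem 1.1 also proves [5, Conjecture 3.1(ii)] and Wesołowski's boundedness conjecture recorded there, without assuming that $\sigma\tau$ is small. Theorem 1.3 is sharp for $|1-\gamma|<2\varsigma$, by Proposition 2.1.

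## 2. Processes with densities

### 2.1. Notation

Let $T=\begin{pmatrix}1&\tau\\-\sigma&\gamma\end{pmatrix}$, so that $T^j=c_jT+(d_j-c_j)I$. Represent a time $t$ by $\mathbf t=(t,1)^\top$ and $\infty$ by $(1,0)^\top$. Put $d_j(s,u)=\det(T^j\mathbf u,\mathbf s)$. Explicitly,
$$d_j(s,\infty)=d_j+\sigma c_js,\qquad d_j(s,u)=(u-s)\,d_j(s,\infty)+c_j\big(\sigma s^2+(1-\gamma)s+\tau\big).\tag{2.1}$$
The denominator in (1.2) is $d_1(s,u)$. The Plücker relation for $2\times2$ determinants gives
$$d_i(t,u)\,d_j(s,t')-d_i(t',u)\,d_j(s,t)=(t'-t)\,d_{i+j}(s,u).\tag{2.2}$$
With $D=d_{2k}(t,\infty)$, define the polynomials
$$g_k(x;t)=D^2K\Big(\frac{e_k+\sigma c_{2k}x}{D},\frac{d_{2k}x-te_k}{D}\Big),\qquad \Pi_n=g_0\cdots g_{n-1}.\tag{2.3}$$
Then $g_0=1+\eta x+\sigma x^2$ and $g_k(0;0)=\kappa_k$.

### 2.2. Angular time

Suppose $|1-\gamma|<2\varsigma$, and rescale so that $\sigma=\tau=\varsigma$. Define $H,\omega\in(0,\pi)$ and $\varrho>0$ by
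$$1-\gamma=2\varsigma\cos H,\qquad \varrho e^{i\omega}=1-\varsigma e^{-iH}.$$
Then $\varsigma=\sin\omega/\sin(H+\omega)$ and $\varrho=\sin H/\sin(H+\omega)$. The condition $\varsigma<1$ means $H+2\omega<\pi$, and $\gamma\ge0$ means $H\ge\omega$. Write $H_n=H+2n\omega$ and
$$\Omega_h(x,z)=x^2+z^2-2xz\cos h-\varepsilon\sin^2h .$$

An *angular harness* is a square-integrable process $(Y_r)_{0\le r\le H}$ with constant end values $y_0,y_1$ and the following property. Given the process outside $(r-h,r+h')$, with boundary values $x,z$, the mean and variance of $Y_r$ are
$$\frac{x\sin h'+z\sin h}{\sin(h+h')},\qquad \frac{\sin h\,\sin h'\sin\omega}{\sin^2(h+h')\sin(h+h'+\omega)}\,\Omega_{h+h'}(x,z).\tag{2.4}$$

Assume $\Omega:=\Omega_H(y_0,y_1)>0$. In the spirit of the transformations in [11], put
$$t=\frac{\sin r}{\sin(H-r)},\qquad X_t=\frac{\sin H}{\sqrt{\varsigma\Omega}}\cdot\frac{Y_r-\mathbb EY_r}{\sin(H-r)},\tag{2.5}$$
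$$\eta=2\sqrt{\varsigma/\Omega}\,(y_0-y_1\cos H),\qquad \theta=2\sqrt{\varsigma/\Omega}\,(y_1-y_0\cos H).\tag{2.6}$$
Every pair $(\eta,\theta)$ arises in this way with $\varepsilon\in\{-1,0,1\}$: solve (2.6) with $\Omega=1$ and real $\varepsilon$, then rescale $Y$.

If $s,t,u$ correspond to $r_1,r,r_2$, then
$$c_j=\frac{\varrho^j\sin j\omega}{\varsigma\sin H},\qquad d_j(t,\infty)=\varrho^j\frac{\sin(H-r+j\omega)}{\sin(H-r)},\qquad d_j(s,u)=\varrho^j\frac{\sin H\sin(r_2-r_1+j\omega)}{\sin(H-r_1)\sin(H-r_2)}.\tag{2.7}$$
Indeed, both sides satisfy the second-order recurrence given by $T$ and agree for $j=0,1$.

Under (2.5), the line $\tilde\Delta+t\Delta$ corresponds to the sinusoid with end values $y_0+\sqrt{\varsigma\Omega}\,\tilde\Delta$ and $y_1+\sqrt{\varsigma\Omega}\,\Delta$. At these values $\Omega_H$ equals $\Omega K(\Delta,\tilde\Delta)$. Moreover, $\Omega_h(x,z)/\sin^2h$ is the squared amplitude, minus $\varepsilon$, of the sinusoid through $(r,x)$ and $(r+h,z)$. Together with (2.7), this shows that **$Y$ is an angular harness if and only if $X$ is a quadratic harness.**

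By (2.6) and (2.7),
$$e_k=\frac{2\varrho^{2k}\sin k\omega}{\sqrt{\varsigma\Omega}\,\sin H}\big(y_0\cos k\omega-y_1\cos(H+k\omega)\big).$$
It follows that the sinusoid passes through $(H_k,y_1)$ exactly when $d_{2k}\Delta-\sigma c_{2k}\tilde\Delta=e_k$. The line in (2.3) satisfies this equation and passes through $(t,x)$. Therefore
$$g_k(X_t;t)=\varrho^{4k}\frac{\sin^2H}{\sin^2(H-r)}\frac{\Omega_{H_k-r}(Y_r,y_1)}{\Omega},\qquad \kappa_k=\varrho^{4k}\frac{\Omega_{H_k}(y_0,y_1)}{\Omega}.\tag{2.8}$$
In particular, the polynomial $\kappa_k$ is invariant under time inversion.

### 2.3. Hyperbolic Askey–Wilson densities

Let $G$ be the hyperbolic gamma function with periods $2\pi$ and $2\omega$ [14]. Put $S(z)=2\sin(\pi z/2\omega)$ and $C=2\sqrt{\pi\omega}$. A sign $\pm$ inside $G$ or $S$ denotes the product over all choices. We use the following standard properties:

- $G(z+2\omega)=2\sin(z/2)G(z)$, $G(z+2\pi)=S(z)G(z)$, and $G(z)G(2\pi+2\omega-z)=1$.
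- $G(\bar z)=\overline{G(z)}$, and $G>0$ on $(0,2\pi+2\omega)$.
- The poles are $-2j\pi-2k\omega$ and the zeros are $2(j+1)\pi+2(k+1)\omega$, for $j,k\ge0$.
- $|G(x+iy)|\asymp\exp\big(|y|(x-\pi-\omega)/4\omega\big)$ as $|y|\to\infty$, locally uniformly in $x$.

Write $\Sigma=a_1+\dots+a_4$. The integral of Ruijsenaars [15] and Stokman [18], in the form [16, (63)], states that for $\operatorname{Re}a_j>0$ and $\operatorname{Re}\Sigma<2\pi+2\omega$,
$$I(a):=\int_{i\mathbb R}\prod_{j=1}^4G(a_j\pm v)\,\frac{-2\sin v\,S(2v)}{2iC}\,dv=\frac{\prod_{i<j}G(a_i+a_j)}{G(\Sigma)}.\tag{2.9}$$

Replacing $a_j$ by $a_j+2\omega$ multiplies the integrand by $2(\cos v-\cos a_j)$. So, with $\{z\}_n=\prod_{k<n}2\sin(z/2+k\omega)$, the normalized integral has moments
$$\mathbb E\prod_{j=1}^4\prod_{k<n_j}2\big(\cos v-\cos(a_j+2k\omega)\big)=\frac{\prod_{i<j}\{a_i+a_j\}_{n_i+n_j}}{\{\Sigma\}_{n_1+\dots+n_4}}.\tag{2.10}$$
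These are the Askey–Wilson moments with $q=e^{2i\omega}$ and parameters $e^{ia_j}$.

As in [4, 10], we insert time into the parameters:
$$a_{1,2}=h\pm p,\qquad a_{3,4}=h'\pm w,\qquad \bar h=h+h'.$$
The recurrence of [2] (see [10, (1.16)–(1.18)]) is a rational identity in the parameters. It says that the monic orthogonal polynomials $P_k$ in $\cos v$ have diagonal coefficients $\cos a_3-A_k-C_k$ and off-diagonal coefficients $A_{k-1}C_k$, where
$$\begin{aligned}A_k&=\frac{\sin(\bar h+(k-1)\omega)\sin(h'+k\omega)\,[\cos(\bar h+2k\omega+w)-\cos p]}{\sin(\bar h+(2k-1)\omega)\sin(\bar h+2k\omega)},\\ C_k&=\frac{\sin k\omega\,\sin(h+(k-1)\omega)\,[\cos(\bar h+(2k-2)\omega-w)-\cos p]}{\sin(\bar h+(2k-2)\omega)\sin(\bar h+(2k-1)\omega)}.\end{aligned}\tag{2.11}$$
Thus $P_k(\cos a_3)=A_0\cdots A_{k-1}$. The mean and the variance $A_0C_1$ are given by (2.4) with $\varepsilon=1$, $x=\cos p$, $z=\cos w$.

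All our angular harnesses arise from one scheme. Take state spaces $(E_r,\mu)$ with $E_0=\{\alpha\}$ and $E_H=\{\beta\}$, and kernels $\mathcal K\ge0$ between them with $\mathcal K(\alpha,\beta)>0$. Suppose that for $p\in E_{r-h}$ and $w\in E_{r+h'}$:

**(K)** The measure $\mathcal K(p,v)\mathcal K(v,w)\mu(dv)$ on $E_r$ has mass $\mathcal K(p,w)$. If the mass is positive, the normalized measure has the first two moments (2.10).

Then the densities $\mathcal K(\alpha,v_1)\mathcal K(v_1,v_2)\cdots\mathcal K(v_n,\beta)/\mathcal K(\alpha,\beta)$ define a Markov process $V_r$, and $\cos V_r$ satisfies (2.4) with $\varepsilon=1$.

**Proposition 2.1.** *An angular harness exists if $\varepsilon=1$ and $y_0,y_1>1$. It also exists if $\varepsilon=-1$. In both cases the constructed process has $\mathbb E|Y_r|^b<\infty$ exactly for $b<1+(\pi-H)/\omega$.*

*Proof.* For $\varepsilon=1$ take $E_r=R:=i(0,\infty)$ and
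$$\mu(dv)=\frac{-2\sin v\,S(2v)}{iC}dv,\qquad \mathcal K(p,w)=k_h(p,w):=\frac{G(h\pm p\pm w)}{G(2h)},$$
where $h$ is the elapsed time. Both are positive, and (K) is (2.9)–(2.10).

For $\varepsilon=-1$ take $E_r=\pi/2+i\mathbb R$ and $\mu(dv)=2\sin v\,dv/(iC)$, with the positive kernel
$$k_h(p,w)S(h-p-w)=G(h\pm(p-w))\,G(h+p+w)\,G(h+2\pi-p-w)/G(2h).$$
Condition (K) follows from the identity below and its shifts in $a_1$:
$$\int_{\pi/2+i\mathbb R}S(a_2-v)S(a_4-v)\prod_jG(a_j\pm v)\,\mu(dv)=S(a_2+a_4)I(a).$$
Suppose first that $\operatorname{Re}a_1,\operatorname{Re}a_3>\pi/2$ and $\operatorname{Re}a_2,\operatorname{Re}a_4>0$. The contour can then be moved to $i\mathbb R$. There only the odd part $-\frac12S(a_2+a_4)S(2v)$ of $S(a_2-v)S(a_4-v)$ contributes, which proves the identity. It continues analytically to $\operatorname{Re}a_2,\operatorname{Re}a_4>-\pi/2$. The real process $Y=i\cos V$ satisfies (2.4) with $\varepsilon=-1$.

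In both cases the density of $V_r$ is of order $\exp(-|v|(\pi+\omega-H)/\omega)$ at infinity, which gives the last claim. ∎

After rescaling, the processes with $\varepsilon=1$ and small $\omega$ fill an open set of parameters and have any prescribed number of moments. Hence *a rational identity among finitely many moments that holds for these processes holds for all parameters.* We call this the identity principle.

## 3. Moments

A *harness started at $(s_0,x_0)$* is a square-integrable process on $[s_0,\infty)$ with $X_{s_0}=x_0$ that satisfies (1.2) for $s_0\le s<t<u\le\infty$. The conditional law of the future of a quadratic harness, given its past up to $s_0$, is almost surely of this kind. To see this, condition at rational times and extend by $L^2$-continuity.

### 3.1. Conditional moments

**Lemma 3.1.** *Suppose $d_j(s_0,\infty)>0$ for $j\le m$. Then $d_j(s,u)>0$ for $j\le m$ and $s_0\le s<u\le\infty$. If $\gamma>-1$, also $c_1,\dots,c_m>0$. For $\gamma\le1-2\varsigma$ the hypothesis always holds.*

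*Proof.* For $|1-\gamma|<2\varsigma$ use (2.7). Otherwise $T$ has real eigenvalues $\varrho_+\ge|\varrho_-|$, with strict inequality $\varrho_->-\varrho_+$ when $\gamma>-1$. So $c_j=\sum_{i<j}\varrho_+^i\varrho_-^{j-1-i}\ge0$, and (2.1) applies. If $\gamma\le1-2\varsigma$, then $0<\varrho_+\le1$ and $d_j=\varrho_+^j+(1-\varrho_+)c_j\ge\varrho_+^j$. ∎

The next induction follows the method of [7].

**Lemma 3.2.** *There are polynomials $M_n(x,z)$ of degree at most $n$, rational in the parameters and in $s,t,u$, with the following property. If $d_j(s_0,\infty)>0$ for $j<n$, then $M_n$ is regular for $s_0\le s<t<u\le\infty$, and every harness started at time $s_0$ with $n$ moments satisfies*
$$\mathbb E(X_t^n|\mathcal F_{s,u})=M_n(X_s,X_u).$$
*For $u=\infty$ there is no variable $z$. The coefficients of $x^n$ and $z^n$ are, respectively,*
$$\prod_{j<n}\frac{d_j(t,u)}{d_j(s,u)}\qquad\text{and}\qquad\prod_{j<n}\frac{d_j(s,t)}{d_j(s,u)}.$$

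*Proof.* The cases $n\le2$ are (1.2). Assume the claim up to $n$, and let $t<t'<u$. Put
$$\phi_j=\frac{d_j(t',u)}{d_j(t,u)},\qquad \psi_j=\frac{d_j(s,t)}{d_j(s,t')},\qquad \Phi_k=\prod_{j<k}\phi_j,\qquad\Psi_k=\prod_{j<k}\psi_j,$$
and $m(t)=\mathbb E(X_t^{n+1}|\mathcal F_{s,u})$.

Compute the conditional expectations of $X_t^nX_{t'}$ and $X_t^{n-1}X_{t'}^2$ in two ways, conditioning first on $\mathcal F_{t,u}$ or on $\mathcal F_{s,t'}$. This shows that $\Phi_1m(t)-\Psi_nm(t')$ and $\Phi_2m(t)-\Psi_{n-1}m(t')$ are known polynomials in $X_s,X_u$. The system is nonsingular, because $\phi_1\psi_{n-1}<1$ by (2.2).

This defines $M_{n+1}$. Its leading coefficients are read from (2.10) and (2.7), by the identity principle. ∎

Let $L=L_{s,x,t}$ be the functional with moments $M_n(x)$ for $u=\infty$. Put
$$L^{(n)}(f)=L(f\,\Pi_n(\cdot;t))/L(\Pi_n(\cdot;t)),$$
and abbreviate $D_j=d_j(s,\infty)$. Denote the monic orthogonal polynomials of $L^{(n)}$ by $P_k$, with recurrence $yP_k=P_{k+1}+B_kP_k+\Lambda_kP_{k-1}$.

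**Lemma 3.3.** *The following rational identities hold, with $D_{-1}/D_{-1}=1$:*
$$L(\Pi_n(\cdot;t))=\Pi_n(x;s)\prod_{j<2n}\frac{d_j(t,\infty)}{D_j},\tag{3.1}$$
$$\Lambda_{k+1}=\frac{c_{k+1}\,D_{k+2n-1}\,d_k(s,t)\,d_{k+2n}(t,\infty)\,g_{k+n}(x;s)}{D_{2k+2n-1}D_{2k+2n}^2D_{2k+2n+1}}.\tag{3.2}$$
*If $z,z'$ are the zeros of $g_n(\cdot;t)$, then*
$$\frac{P_k(z)P_k(z')}{\Lambda_1\cdots\Lambda_k}=\prod_{j<k}\frac{D_{j+2n-1}\,d_{j+2n}(t,\infty)\,D_{2j+2n+1}}{\sigma(\gamma+\sigma\tau)^{2n}\,c_{j+1}\,d_j(s,t)\,D_{2j+2n-1}}.\tag{3.3}$$
*For $s=x=n=0$ and $k\ge1$,*
$$B_k=\frac{c_kd_{k-1}}{d_{2k-2}d_{2k}}\Big[(t\eta+\theta)(d_kd_{k-1}+\sigma\tau c_kc_{k-1})+(t\sigma\theta+\tau\eta)(c_kd_{k-1}+c_{k-1}d_k)\Big].\tag{3.4}$$

*Proof.* By the identity principle we may use (2.10) with $\cos w=y_1$ and $h'=H-r$. We have
$$\Omega_{h'}(y,\cos w)=(y-\cos a_3)(y-\cos a_4).$$
So by (2.8), multiplication by $\Pi_n$ replaces $h'$ by $h'+2n\omega$. Formula (3.1) is (2.10) with $n_3=n_4=n$. Formulas (3.2) and (3.3) are (2.11), rewritten by (2.7) and (2.8).

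For (3.4), the diagonal coefficient in (2.11) minus $\mathbb EY_r$ is a sinusoid in $r$. Its value at $r=H$ is
$$\frac{2\sin k\omega\,\sin(H+(k-1)\omega)\,[y_0\cos\omega-y_1\cos(H+(2k-1)\omega)]}{\sin H_{k-1}\sin H_k}.$$
At $r=0$ the roles of $y_0$ and $y_1$ are exchanged. Now apply (2.5)–(2.7). ∎

### 3.2. Integrability

Theorem 1.3 is the case $s_0=0$ of the following result.

**Proposition 3.4.** *If $d_j(s_0,\infty)>0$ for $j\le m$, then a harness started at time $s_0$ has finite moments of order $m+1$.*

*Proof.* We raise the order by one at a time. By the regression formula and Jensen's inequality, it suffices to do this at one time $t>s_0$.

For a pair of times $s<t$ put $X=X_s$, $Y=X_t$ and
$$\phi_j=\frac{d_j(t,\infty)}{d_j(s,\infty)},\qquad \psi_j=\frac{d_j(s_0,s)}{d_j(s_0,t)},$$
with partial products $\Phi_k,\Psi_k$ as before. Then $\mathbb E(Y^k|\mathcal F_{s,\infty})$ has leading term $\Phi_kX^k$, and $\mathbb E(X^k|\mathcal F_{s_0,t})$ has leading term $\Psi_kY^k$. By (2.2), $\phi_i\psi_j<1$ whenever $i+j\le m$.

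Let $\operatorname{sgn}0=1$ and $\chi(x)=\operatorname{sgn}(x)1_{|x|\le N}$. Below, $O(1)$ denotes a quantity bounded uniformly in $N$ by moments already known to be finite. For $\nu>0$, inspection of signs gives
$$xy(y-\nu x)\big(\chi(\nu x)-\chi(y)\big)\ge0.\tag{3.5}$$

*Step 1: from $2k$ to $2k+1$.* Evaluate (3.5) at $(X,Y)$, multiply by $X^{2k-2}$, and take expectations. In the term with $\chi(\nu X)$ condition on the past, and in the other on the future. We get
$$\Phi_1(\nu-\phi_1)\,\mathbb E(|X|^{2k+1};\nu|X|\le N)+\Psi_{2k-1}(1-\nu\psi_{2k-1})\,\mathbb E(|Y|^{2k+1};|Y|\le N)\le O(1).$$
Choose $\phi_1<\nu<1/\psi_{2k-1}$ and let $N\to\infty$.

*Step 2: from $2k+1$ to $2k+2$, for $k\ge2$.* Apply the same argument to
$$X^{2k-2}Y^2(Y^2-\nu^2X^2)\big(1_{\nu|X|\le N}-1_{|Y|\le N}\big)\ge0 .$$
It requires $\phi_2\phi_3<\nu^2<1/(\psi_{2k-2}\psi_{2k-1})$. Such $\nu$ exists because $\phi_2\psi_{2k-1}<1$ and $\phi_3\psi_{2k-2}<1$.

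*Step 3: from $3$ to $4$.* Here we need three times, $s=t-\delta$, $t$ and $u=t+\delta$, with values $X,Y,Z$. Put
$$\nu_1=\frac{d_1(s_0,t)}{d_1(s_0,s)},\qquad \nu_2=\frac{d_1(t,\infty)}{d_1(u,\infty)},\qquad U=X(Y-\nu_1X),\qquad W=Z(Y-\nu_2Z).$$
These choices cancel the leading terms, so $\mathbb E(U|\mathcal F_{s_0,t})$ and $\mathbb E(W|\mathcal F_{t,\infty})$ are affine in $Y$. Using (3.5) twice, the second time with $N=\infty$, we obtain
$$UW\big(\chi(\nu_1X)-\chi(Y)\big)(\operatorname{sgn}Z-\operatorname{sgn}Y)\ge0 .$$
At $Y=0$ this follows by letting $Y\downarrow0$.

The term containing $\chi(Y)$ has expectation $O(1)$, by conditioning $U$ on $\mathcal F_{s_0,t}$. The term $UW\chi(\nu_1X)(\operatorname{sgn}X-\operatorname{sgn}Y)$ also has expectation $O(1)$, by conditioning $W$ on $\mathcal F_{t,\infty}$. What remains is $UW\chi(\nu_1X)(\operatorname{sgn}Z-\operatorname{sgn}X)$. Conditioning it on $\mathcal F_{s,u}$ gives
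$$\mathbb E\big(|XZ|\,Q(X,Z);\ XZ<0,\ \nu_1|X|\le N\big)\ge-O(1),$$
where $Q$ is the quadratic part of $\mathbb E((Y-\nu_1X)(Y-\nu_2Z)|\mathcal F_{s,u})$.

By (1.2) and (2.2), $Q(x,z)=-bx^2-b'z^2+(b+b'+Q(1,1))xz$, where
$$b=\frac{\delta\,d_2(s_0,u)}{2d_1(s_0,s)d_1(s,u)},\qquad b'=\frac{\delta\,d_2(s,\infty)}{2d_1(u,\infty)d_1(s,u)},\qquad Q(1,1)\ge(1-\nu_1)(1-\nu_2).$$
The last bound is $O(\delta^2)$, while $b>0$ and $b'$ is at least of order $\delta$. For small $\delta$ we therefore have $Q\le-bx^2-b'z^2$ on $xz<0$. Thus
$$\mathbb E\big(|XZ|(X^2+Z^2);\,XZ<0\big)<\infty .$$

Finally, $X^2Z(Z-\nu X)(1_{\nu|X|\le N}-1_{|Z|\le N})$ is nonnegative on $XZ\ge0$. On $XZ<0$ it is dominated by an integrable variable, as just shown. The argument of Step 1 now applies to the pair $(X,Z)$ with $\phi_1<\nu<1/\psi_2$, and it uses conditional moments of order at most three. ∎

**Corollary 3.5.** *Let $\gamma>-1$, $s\ge0$, and $d_j(s,\infty)>0$ for $j\le2m+1$. Then every quadratic harness satisfies $\Pi_k(X_s;s)\ge0$ almost surely for $k\le m+1$.*

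*Proof.* The conditional law of $X_t$ given the past up to $s$ has moments of order $2m+2$, and they are given by $L_{s,X_s,t}$. Its Hankel determinants $\prod_{j\le k}\Lambda_j^{k+1-j}$ are nonnegative for $k\le m+1$. By (3.2), $\Lambda_{j+1}$ has the sign of $g_j(X_s;s)$. ∎

## 4. Construction for $\gamma\le1-2\sqrt{\sigma\tau}$

Using time inversion, we exclude the case $\gamma=1$, $\sigma=0<\tau$. Call $(s,x)$ *admissible* if $\Pi_n(x;s)\ge0$ for all $n$. The criterion in Theorem 1.1 says that $(0,0)$ is admissible.

We use the following facts about the moment problem [1, 17].

- If the $\Lambda_k$ are positive up to the first zero, if there is one, then a representing measure exists. It has finite support when a zero occurs.
- The measure is determinate if $\sum\Lambda_k^{-1/2}=\infty$.
- If it is indeterminate, then $\sum|P_k(z)|^2/(\Lambda_1\cdots\Lambda_k)<\infty$ for every complex $z$.
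- If $\pi$ is determinate, then polynomials are dense in $L^2((1+y^2)\pi)$ (M. Riesz).

**Lemma 4.1.** *If $(s,x)$ is admissible and $\Pi_n(x;s)>0$, then $L^{(n)}_{s,x,t}$ is represented by a unique probability measure.*

*Proof.* Existence follows from (3.2). For uniqueness we may assume that all $\Lambda_k$ are positive.

If $\gamma<1-2\varsigma$, then $c_j$ and $d_j(s,u)$ are $O(\varrho_+^j)$, $g_j=O(\varrho_+^{4j})$, and $D_j\ge\varrho_+^j$. So $\Lambda_k$ is bounded. If $\sigma=\tau=0$ and $\gamma=1$, then $\Lambda_k=O(k^2)$.

It remains to consider $\gamma=1-2\varsigma$ with $\sigma>0$. Put $\varrho=1-\varsigma$ and $l(s)=\sqrt\tau+s\sqrt\sigma$. Then
$$c_j=j\varrho^{j-1},\qquad d_j(s,t)=\varrho^{j-1}\big(\varrho(t-s)+j\,l(s)l(t)\big),\qquad D_j=\varrho^{j-1}\big(\varrho+j\sqrt\sigma\,l(s)\big).$$
The $j$th factor in (3.3) is therefore $1+(b-1)/j+O(j^{-2})$. Here $b=2n+\varrho/(\sqrt\sigma\,l(t))$ if $l(s)=0$, and $b$ is twice that number otherwise. Since $b>0$, the products (3.3) are not summable. By the Cauchy–Schwarz inequality, the problem is determinate. ∎

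*Proof of Theorem 1.1. Necessity.* All moments are finite by Lemma 3.1 and Theorem 1.3. For $\gamma>-1$ apply Corollary 3.5 with $s=0$.

For $\gamma=-1$, the functional $L^{(1)}_{0,0,t}$ is positive, because $g_0(X_t)\ge0$. Its variance has the sign of $\kappa_1$, so $\kappa_1\ge0$. Here $T^2=(1-\sigma\tau)I$, so $\kappa_{2k}>0$ and $\kappa_{2k+1}$ is a positive multiple of $\kappa_1$.

*Existence.* Let $(0,0)$ be admissible, and let $\pi_s$ represent $L_{0,0,s}$. We show by induction that $\Pi_n(\cdot;s)\pi_s$ is a nonnegative measure. If it vanishes for some $n$, so do all later ones. Otherwise it is a positive multiple of the determinate measure representing $L^{(n)}_{0,0,s}$, and there are two cases.

- If $\kappa_n=0$, this measure is a point mass by (3.2), and $g_n$ vanishes at that point by (3.1).
- If $\kappa_n>0$, then $\int P^2g_n\Pi_n\,d\pi_s\ge0$ for all real polynomials $P$, because $L^{(n+1)}_{0,0,s}$ is positive. Riesz's theorem gives $g_n\ge0$ almost everywhere for $\Pi_n\pi_s$.

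Thus $(s,x)$ is admissible for $\pi_s$-almost every $x$. For such $x$, let $P_{s,t}(x,dy)$ represent $L_{s,x,t}$. The Chapman–Kolmogorov equations hold for moments by the identity principle. By determinacy they hold for the measures, for almost every $x$. We obtain a Markov process satisfying (1.1).

Let $\Xi=X_t^j-M_j(X_s,X_u)$ with $j=1$ or $2$. The identity principle gives $\mathbb E(\Xi X_s^kX_u^l)=0$ for all $k,l$. Polynomials are dense in $L^2(\pi_s)$ and in $L^2(\pi_u)$. So we may replace first $X_s^k$, and then $X_u^l$, by arbitrary bounded measurable functions. With the Markov property this proves (1.2).

*Uniqueness and boundedness.* Lemma 3.2 determines all mixed moments of any quadratic harness. Its marginals are determinate. By Petersen's theorem [13], a multivariate law with determinate marginals is determinate, so the law of the process is unique. If $\gamma<1-2\varsigma$, both (3.2) and (3.4) are bounded in $k$, so $\pi_t$ has compact support. ∎

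## 5. Construction for $\gamma>1-2\sqrt{\sigma\tau}$

**Lemma 5.1.** *A process satisfying (1.1)–(1.2) on a dense set of times extends to a quadratic harness. The set of parameters for which a quadratic harness exists is closed in $\{\sigma\tau<1\}$.*

*Proof.* Test (1.2) against bounded continuous functions of finitely many values outside $(s,u)$. These identities pass to $L^2$-limits, which proves the first claim.

Since $d_2=1-\sigma\tau>0$, Step 1 of Proposition 3.4 bounds third moments locally uniformly in the parameters. Hence the identities also pass to subsequential weak limits of the laws at rational times. ∎

### 5.1. Laws of mixed type

Let $|1-\gamma|<2\varsigma$, $\varepsilon=1$, $y_0=\cos\alpha$ and $y_1=\cos\beta$. For a real offset $\zeta$ define
$$\mathsf A_r=\{\alpha-r-2k\omega:k\ge0\}\cap(0,\pi),\qquad \mathsf B_r=(\zeta+r+2\omega\mathbb Z)\cap(0,\pi).$$
The set $\mathsf A_r$ is empty if $\alpha\in R$. On $R$ we keep the measure $\mu$. Each lattice point $v$ gets mass $(4\omega/C)\sin v$.

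The *mirror map*
$$(r,v,\alpha,\zeta)\mapsto(H-r,\ \pi-v,\ \pi-\beta,\ \pi-H-\zeta)$$
preserves the family $\mathsf B$ and takes $R,\mathsf A$ to sets $R',\mathsf A'$. We use the following condition, and its mirror image $(*')$:

$(*)$ Either $\alpha\in R$, or $\alpha\in(0,\pi)$ and $\zeta+2\omega\mathbb Z$ misses $[-\alpha,\alpha]$.

This is analogous to the admissibility conditions for $zw$-measures [3].

**Proposition 5.2.** *An angular harness exists in each of the following cases:*

(a) *$\beta\in(0,\pi)$, and $(*)$ holds with $\zeta=\beta-H$;*

(b) *$\alpha,\beta\in(0,\pi)$ and $\alpha+\beta<H$;*

(c) *$\alpha,\beta\in(0,\pi)$ and $\beta-\alpha-H\in2\omega\mathbb Z_{\ge0}$;*

(d) *$(*)$ and $(*')$ hold for some $\zeta$.*

*Proof.* By Lemma 5.1 we may use a countable dense set of times that is rationally independent modulo the rational span of $\pi,\omega,H,\zeta,\operatorname{Re}\alpha,\operatorname{Re}\beta$. This prevents accidental collisions of poles.

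*State spaces.* In (a)–(c) take $\zeta=\beta-H$ and delete from $\mathsf B_r$ the points above $\zeta+r$. The state space $E_r$ is

- $\mathsf A_r\sqcup R\sqcup\mathsf B_r$ in (a) and (b);
- $\mathsf B_r$ in (c);
- $\mathsf A_r\sqcup R\sqcup\mathsf B_r\sqcup R'\sqcup\mathsf A'_r$ in (d).

*Kernels.* Put
$$k_h^*(p,w)=k_h(p,w)S(h-w\pm p)=\frac{G(h+w\pm p)\,G(h+2\pi-w\pm p)}{G(2h)},$$
and $\Gamma_r(p)=S(\pm p-r-\zeta)$, with mirror image $\Gamma'_r$. Both $k^*$ and the lattice masses are mirror invariant. For $p\in E_{r_1}$, $w\in E_{r_2}$ and $h=r_2-r_1$, define $\mathcal K$ by the table.

| transition | $\mathcal K(p,w)$ |
|---|---|
| $\mathsf A\to\mathsf A$ | $k_h^*(w,p)$ |
| $\mathsf B\to\mathsf B$ | $k_h^*(p,w)$ |
| $\mathsf A\cup R\to R\cup\mathsf B$ | $k_h(p,w)$ |
| $\mathsf A\cup R\to R'\cup\mathsf A'$ | $k_h^*(p,w)/(\Gamma_{r_1}(p)\Gamma'_{r_2}(w))$ |

The transitions $\mathsf B\cup R'\to R'\cup\mathsf A'$ and $\mathsf A'\to\mathsf A'$ are defined by mirror symmetry. All other kernels vanish.

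*Positivity.* For $\mathsf B\to\mathsf B$, write $w-p-h=2k\omega$. If $k\ge0$, all arguments of $G$ lie in $(0,2\pi]$. If $k<0$, the factor $G(2\pi-2k\omega)$ vanishes. The transition $\mathsf A\to\mathsf A$ is the same. If $p$ or $w$ is nonreal, the factors of $G$ form conjugate pairs.

For $\mathsf A\to\mathsf B$ in case (b), all arguments lie in $(0,2\pi)$, since $h-p-w\ge H-\alpha-\beta$.

Under $(*)$ we have $\alpha<\omega$, so a point of $\mathsf A_{r_1}$ equals $p=\alpha-r_1$. Write $w=\zeta'+r_2\in\mathsf B_{r_2}$, so that $|\zeta'|>\alpha$.

- The numbers $h-w\pm p$ lie in $[-\alpha,\alpha]-\zeta'$, hence in one gap of $2\omega\mathbb Z$. So $G(h-w\pm p)>0$.
- The same argument gives $\Gamma>0$.
- The arguments $h+w\pm p$ are positive, because $h+w-p=r_2+w-\alpha$, and either $w>\alpha$ or $r_2>\alpha$.

For $\mathsf A\to\mathsf A'$, the arguments $h+\pi\pm p\pm(\pi-w)$ lie in $(0,2\pi+2\omega)$. These checks also give $\mathcal K(\alpha,\beta)>0$.

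*Condition (K) within $\mathsf A\cup R\cup\mathsf B$.* Continue (2.9), and its shifts in $a_1$, to real $w$. Pairs of poles $\pm v$ with $v=w-h'-2k\omega>0$ cross the contour. At such a point the relation $G(z+2\pi)=S(z)G(z)$ gives
$$k^*_{h'}(v,w)=-(\pi/\omega)\,S(2v)\operatorname{Res}k_{h'},$$
where the residue is taken in the variable $h'-w+v$. Each pair of poles therefore contributes
$$k_h(p,v)\,(4\omega/C)\sin v\;k^*_{h'}(v,w).$$
These are the terms from $\mathsf B_r$. Continuation to real $p$ adds the terms from $\mathsf A_r$ in the same way. This proves (K) for $\mathsf A\cup R\to R\cup\mathsf B$.

Now multiply the identity by $S(\bar h-w\pm p)$ and let $w-p-\bar h\to2N\omega$. For generic $p$, only the terms from $\mathsf B_r$ survive, and $k$ turns into $k^*$. This is (K) for $\mathsf B\to\mathsf B$, and it holds for every $p$ by continuity. The case $\mathsf A\to\mathsf A$ and the mirror cases follow by symmetry.

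*Condition (K) for $R\to R'$.* For this step put $a_{3,4}=h'\pm(\pi-w)$ and $\ell=\zeta+r$, and define
$$F(v)=2\sin v\prod_{j=1,2}G(a_j+v)G(a_j+2\pi-v)\prod_{j=3,4}G(a_j+\pi\pm v),\qquad F_0(v)=\frac{F(v)}{S(a_1-v)S(a_2-v)}.$$
The function $F_0$ is odd. For $v\in\mathsf B_r$ we have $k_h(p,v)=k_h^*(p,v)/\Gamma_{r-h}(p)$. After clearing denominators, the required mass identity becomes
$$J+J'+\frac{2\omega}C\sum_{v\in\mathsf B_r}F(v)=\frac{G(a_1+a_2)G(a_3+a_4)}{G(\Sigma)}\prod_{i\le2<j}G(a_i+a_j+\pi).\tag{5.1}$$
Here $J'$ is the mirror image of
$$J=\frac1{2iC}\int_{i\mathbb R}F_0(v)\,\frac{-S(2v)S(a_1-\ell)S(a_2-\ell)}{S(v-\ell)S(-v-\ell)}\,dv .$$

We prove (5.1) for arbitrary $a_j$ with positive real parts. Suppose first that $\operatorname{Re}\Sigma<2\omega$. Then $F$ is analytic and decays exponentially in the strip $0\le\operatorname{Re}v\le\pi$. Let $\vartheta(v)=\cot(\pi(v-\ell)/2\omega)$. By the residue theorem, the term with the sum in (5.1) equals
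$$\frac1{2iC}\Big(\int_{\pi+i\mathbb R}-\int_{i\mathbb R}\Big)F\vartheta\,dv .$$

The odd part of $\vartheta$ is $-S(2v)/(S(v-\ell)S(-v-\ell))$. So $J$ and the integral over $i\mathbb R$ combine into the integral of $F_0/(2iC)$ against
$$\big[S(a_1-\ell)S(a_2-\ell)-S(a_1-v)S(a_2-v)\big]\vartheta(v)=S(a_1+a_2-2\ell)+S(a_1+a_2-2v).$$
The odd part of this function is $-\cos(\pi(a_1+a_2)/2\omega)\,S(2v)$. The combined term is therefore
$$\cos\frac{\pi(a_1+a_2)}{2\omega}\;I(a_1,a_2,a_3+\pi,a_4+\pi).$$
By (2.9), this is the right side of (5.1) multiplied by
$$\cos\frac{\pi(a_1+a_2)}{2\omega}\cdot\frac{S(a_3+a_4)}{S(\Sigma)}.$$
The mirror term gives the same factor with the pairs exchanged. The two factors add up to $1$ by the sine addition formula, which proves (5.1).

Both sides of (5.1) are analytic for $\operatorname{Re}\Sigma<2\pi+2\omega$, so it holds there. The shift $a_1\mapsto a_1+2\omega$ multiplies $F$ by $-2(\cos v-\cos a_1)$. On the right side it produces minus the factor prescribed by (2.10). This gives the two moments in (K).

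Finally, continuation to $p\in\mathsf A$ and $w\in\mathsf A'$ adds, exactly as above, the terms from $\mathsf A_r$ to $J$ and those from $\mathsf A'_r$ to $J'$. ∎

### 5.2. Proof of Theorem 1.2(i) and (iii)

**Lemma 5.3.** *Let $|1-\gamma|<2\varsigma$. Up to a change of sign of $Y$, the index $n$ is an obstruction if and only if $\varepsilon=1$, $y_0=\cos\alpha$ and $y_1=\cos\beta$ with $0<\alpha\le\beta<\pi$, and the numbers $\delta=\pi-H_n$, $\beta'=\pi-\beta$ satisfy*
$$|\alpha-\beta'|<\delta,\qquad \max\{\delta,2\omega-\delta\}<\alpha+\beta'<2\omega+\delta .\tag{5.2}$$
*In that case $d_{2n+1}>0$ if and only if $\delta>\omega$.*

*Proof.* Since $\Omega_h(x,z)=(x-z\cos h)^2+(z^2-\varepsilon)\sin^2h$, the inequality $\kappa_n<0$ forces $\varepsilon=1$ and $|y_0|,|y_1|<1$. For $0<h<2\pi$ we then have $\Omega_h(y_0,y_1)<0$ exactly when $|\alpha-\beta'|<|\pi-h|<\alpha+\beta'$. Apply (2.8) with $h=H_k$ for $k\le n+1$, and use (2.7). ∎

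*Proof of (i).* Let $\gamma<1+2\varsigma$. The case $\varepsilon=-1$ is Proposition 2.1, and $\varepsilon=0$ follows from it by Lemma 5.1.

Let $\varepsilon=1$ and $\max|y_i|\ge1$. By symmetry and Lemma 5.1 we may assume $y_0>1$ and $|y_1|\ne1$. Then use Proposition 2.1, case (a) or case (d), according as $y_1>1$, $|y_1|<1$ or $y_1<-1$.

Otherwise we may assume $0<\alpha\le\beta$ and $\alpha+\beta\le\pi$. Since $\Omega>0$, either $H>\alpha+\beta$, which is case (b), or $H<\beta-\alpha$. In the latter situation let $n$ be the first index with $H_n\ge\beta-\alpha$.

- If $H_n=\beta-\alpha$, use (c).
- If $H_n>\alpha+\beta$, use (a).
- If $\beta-\alpha<H_n<\alpha+\beta$, then the absence of an obstruction means $H_{n+1}\ge2\pi-\beta+\alpha$. Conditions $(*)$ and $(*')$ ask that $\zeta+2\omega\mathbb Z$ miss $[-\alpha,\,2\pi-\beta-H_n]$. When the inequality is strict, this interval is shorter than $2\omega$, so (d) applies.

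The two remaining equality cases follow from Lemma 5.1 by decreasing $\alpha$ slightly.

Now let $\gamma=1+2\varsigma$, so that $d_j=(1+\varsigma)^{j-1}(1+\varsigma-j\varsigma)$. Approximate $(\sigma,\tau,\gamma)$ by letting
$$\omega\to0,\qquad \pi-H=(1+1/\varsigma)\,\omega .\tag{5.3}$$
Each $d_j$ eventually has the same sign as its limit. We choose $(\eta,\theta)$ so that the approximating parameters have no obstruction. Note that $\kappa_k-d_{2k}^2$ is a quadratic form in $(\eta,\theta)$.

Among the finitely many $n$ with $d_1,\dots,d_{2n}>0$, take the first one with $\kappa_n\le0$.

- If there is none, keep $(\eta,\theta)$ fixed.
- If $\kappa_n=0$, multiply $(\eta,\theta)$ by factors tending to $1$ that preserve this equality.
- If $\kappa_n<0$, then $d_{2n+1}\le0$, $d_{2n+2}<0$ and $\kappa_{n+1}\ge0$. Shrinking $(\eta,\theta)$ slightly gives $\kappa_n<0<\kappa_{n+1}$, and these strict inequalities persist.

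Lemma 5.1 completes the proof. ∎

*Proof of (iii).* The conditions $\varepsilon=1$, $y_0>1$, $y_1<-1$ define a nonempty open set of $(\eta,\theta)$. Case (d) applies there with every $\zeta$, and one fixed set of times serves for all but countably many $\zeta$. Inside $(-1,1)$, the law of $Y_r$ has an atom at each point of $\cos\mathsf B_r$ and no other mass. This set is nonempty because $2\omega<\pi$, and it determines $\zeta$ modulo $2\omega$. ∎

## 6. Nonexistence

*Proof of Theorem 1.2(ii).* If $d_{2n+1}>0$, Corollary 3.5 gives $\kappa_1\cdots\kappa_n\ge0$, a contradiction. So assume $d_{2n+1}\le0$ and $\gamma\ge0$, and suppose that a harness exists. Write $\tilde g_k,\tilde\Pi_k$ for the time-inverted versions of $g_k,\Pi_k$.

*The case $\gamma<1+2\varsigma$.* Here (5.2) holds with $\delta\le\omega$. Since $H\ge\omega$, we have $(2n+1)\omega<\pi$. Fix $r>0$ with $r+(2n+1)\omega<\pi$. Then $r<H$. Corollary 3.5, after time inversion, gives $\tilde\Pi_k\ge0$ at time $r$ for $k\le n+1$.

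Let $\nu$ be the law of $Y_r$, weighted by $\tilde\Pi_{n-1}$ and normalized. Its total weight is positive by (3.1). Since $Y_r$ has $2n$ moments, the first two moments of $\nu$ are given by (2.10) with
$$a_{1,2}=\bar r\pm\alpha,\qquad a_{3,4}=H-r\pm\beta,\qquad \bar r=r+2(n-1)\omega .$$
By (5.2), $0<a_1<-a_4<\pi$, so $\cos a_2>\cos a_1>\cos a_4>\cos a_3$. The inequalities $\tilde g_{n-1}\ge0$ and $g_0\ge0$ show that $\nu$ gives no mass to $(\cos a_1,\cos a_2)$ or to $(\cos a_3,\cos a_4)$.

Apply (2.10) with $n_2=n_3=1$. All factors are positive except
$$\{a_2+a_4\}_1=2\sin\frac{H_{n-1}-\alpha-\beta}2<0 .$$
Therefore
$$\int(y-\cos a_2)(y-\cos a_3)\,\nu(dy)<0.\tag{6.1}$$
So $\nu$ charges the set of points $\cos v$ with $a_1\le v\le-a_4$.

On this set $\tilde g_{n-1}>0$ unless $v=a_1$, and $\tilde g_n<0$ when $v>\bar r+2\omega-\alpha$. Since $\tilde\Pi_{n+1}\ge0$, with positive probability $Y_r=\cos v$ where
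$$v=\bar r+\alpha\qquad\text{or}\qquad \bar r+\alpha<v\le\bar r+2\omega-\alpha .$$
For such $v$, the inequalities (5.2) remain true after replacing $\alpha$ by $v$ and $\delta$ by $\bar r+\delta=\pi-(H-r)-2\omega$. The conditional law on $[r,H]$ is thus an angular harness of length $H-r$, with the same $\omega$, for which $1$ is an obstruction.

Repeat this reduction with the same $r$. After finitely many steps the length is less than $\pi-3\omega$. Then $d_3>0$, which contradicts the first paragraph of the proof.

*The case $\gamma=1+2\varsigma$.* Use the approximation (5.3) with $(\eta,\theta)$ fixed, and take $r=H/2$, that is, $t=1$. The approximating parameters eventually satisfy (5.2) with $\delta\le\omega$. Along a subsequence, $\alpha/\omega$ and $\beta'/\omega$ converge.

We have $\Omega=O(\omega^4)$, and (2.6) gives
$$\eta-\theta=2\sqrt{\varsigma/\Omega}\,(y_0-y_1)(1+\cos H).$$
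Hence $\Omega\asymp\omega^4$. In the limit, (2.5) therefore makes $X_1$ a nondegenerate affine function of $(v-\pi/2)/\omega$. The inequalities (5.2), divided by $\omega$, stay strict in the limit, since $\kappa_{n-1}\kappa_n\kappa_{n+1}\ne0$. So do the ordering of the zeros of $g_0,g_1,\tilde g_{n-1},\tilde g_n$ and the rescaled inequality (6.1).

These polynomials, and the moments up to order $2n$, are continuous in the parameters. The preceding argument thus applies to the limiting harness. Its use of $\tilde\Pi_{n+1}\ge0$ is justified because
$$d_j(0,1)=d_j(1,\infty)=(1+\varsigma)^j>0\qquad\text{for all }j.$$
We conclude that $g_0(X_1;1)>0>g_1(X_1;1)$ with positive probability. This contradicts Corollary 3.5. ∎

## 7. Examples and concluding observations

### 7.1. Special parameters

If $\eta\theta\ge0$, or $\theta^2<4\tau$, or $\eta^2<4\sigma$, there is no obstruction. A quadratic harness then exists for every $\gamma\in[-1,1+2\varsigma]$.

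For $\sigma=\tau=0$ we have $\kappa_n=1+\eta\theta(1+\gamma+\dots+\gamma^{n-1})$. Theorem 1.1 recovers the bi-Poisson processes [8], together with the finitely supported ones for which the first nonpositive $\kappa_n$ is zero.

For $\gamma=-\sigma\tau$, each $\kappa_n$ with $n\ge1$ is a positive multiple of
$$\kappa_1=(1-\sigma\tau)^2+(\eta+\sigma\theta)(\theta+\eta\tau).$$
This recovers the free harness [9] and shows that $\kappa_1\ge0$ is necessary. The same quantity appears in the Hankel determinant computed in [5].

### 7.2. What remains open

Under our standing assumptions, existence is undecided only when $1-2\varsigma<\gamma<0$ and there is an obstruction $n$ with $d_{2n+1}\le0$. We have not classified the parameters with $\sigma\tau\ge1$ or $\gamma<-1$. Nor do we treat proper subintervals of $(0,\infty)$, on which [10] also allows negative $\sigma$ or $\tau$. For $\gamma>1-2\varsigma$, we do not know exactly which parameters determine the process.
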